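\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand{\wA}{\widetilde{A}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\oo}{\overline}
\newcommand{\eps}{\varepsilon}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introfree}{Theorem \ref{free}}
\newtheorem*{introvfree}{Theorem \ref{vfree}}
\newtheorem*{introgeo}{Corollary \ref{geo}}
\newtheorem*{introbenois}{Proposition \ref{geobenois}}

\begin{document}

\title{A short proof that conjugates of rational subsets are context-free in free and virtually free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carvalho and Silva showed that conjugating a rational subset of a free group by the elements of another rational subset produces a context-free subset. We give a short proof, based on a single factorization lemma for words. The same proof works in every finitely generated virtually free group. There it strengthens their theorem on geodesics representing conjugates: the conjugators may be subject to a rational constraint, and the words need not be geodesic. We also recover their description of rational subsets by geodesic languages and the decidability of the doubly generalized conjugacy problem.
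\end{abstract}

\section{Introduction}

The conjugacy problem in a group $G$ asks whether the equation $u^{-1}ku=g$ can be solved for $u$ when $k$ and $g$ are given. One may instead let all three elements vary, each within a prescribed rational subset of $G$. The resulting question is called the \emph{doubly generalized conjugacy problem with rational constraints} in \cite{CS}. It leads to the study of the sets
$$\alpha(K,L)=\{u^{-1}ku \mid k\in K,\ u\in L\},\qquad \alpha(K)=\alpha(K,G),$$
where $K,L\subseteq G$ are rational.

For finitely generated virtually free groups, Ladra and Silva \cite{LS} showed that membership in $\alpha(K,L)$ is decidable, and Levine \cite{Lev} showed that each conjugacy class is a context-free subset. For a free group $F_A$ of finite rank, Carvalho and Silva obtained the following result \cite[Theorem 3.5]{CS}. Our main purpose is to give it a simpler proof.

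\begin{introfree}
If $K$ and $L$ are rational subsets of $F_A$, then the subset $\alpha(K,L)$ is effectively context-free.
\end{introfree}

The original proof goes through three special cases, according to which of the products $L^{-1}K$ and $KL$ are reduced, and through two decompositions indexed by tuples of states of automata. We solve the equation first and look at the constraints only afterwards. A minimality argument shows that every solution in reduced words with $k\neq 1$ is, letter for letter, of the form
$$k=y(st)^{\eps}y^{-1},\qquad u=y(st)^nsx,\qquad g=x^{-1}(ts)^{\eps}x,$$
with $n\geq0$ and $\eps=\pm1$. Rational constraints only see the images of $x,y,s,t$ in a finite monoid, and the theorem follows at once.

Some of the ingredients are well known. The solution of the word equation $cz=zd$ is due to Lyndon and Sch\"utzenberger \cite{LySc}, and the corresponding factorization of the conjugator also occurs in the proof of \cite[Lemma 3.3]{CS}. Encoding constraints by a finite monoid with involution is standard in the theory of equations \cite{DGH}. A related result of Carvalho and Monteiro \cite{CM} says that the cyclically reduced words representing elements of $\alpha(K,L)$ form a rational language.

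Carvalho and Silva treat virtually free groups by a separate argument, which uses fellow travelling of quasigeodesics, conjugacy estimates from \cite{HRR} and the algorithm of \cite{LS}. We need none of these. Once the group is embedded in a suitable semidirect product, as in \cite{DG,DW,DE}, our proof for free groups applies again. It gives the following statement, which we have not seen in the literature.

\begin{introvfree}
If $K$ and $L$ are rational subsets of a finitely generated virtually free group $G$, then the subset $\alpha(K,L)$ is effectively context-free.
\end{introvfree}

Write $\Geo_B(S)$ for the language of geodesic words, over a finite generating set $B$, that represent elements of $S\subseteq G$. Taking $L=G$ in the next corollary yields \cite[Theorem 3.21 and Corollary 3.22]{CS}.

\begin{introgeo}
For $G,K,L$ as above, $\Geo_B(\alpha(K,L))$ is effectively context-free for every finite generating set $B$. Moreover, $G$ has decidable doubly generalized conjugacy problem with rational constraints.
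\end{introgeo}

The extension of Benois's theorem in \cite[Corollary 3.13]{CS} is not used in our arguments, but the embedding gives a quick proof of it too.

\begin{introbenois}
Let $B$ be any finite generating set of a virtually free group $G$. A subset $K\subseteq G$ is rational exactly when $\Geo_B(K)$ is a rational language, and both directions are effective.
\end{introbenois}

The decidability statement is not new: as observed in \cite{CS}, it is a special case of the theorems on equations with rational constraints in \cite{DGH,DG}. We make no use of those theorems.

\section{Preliminaries}

This section fixes notation and collects standard facts; general references are \cite{Ber,BS}. The proof for free groups requires only Subsection \ref{subsets}.

\subsection{Words and subsets of groups}\label{subsets}

For a finite set $A$, put $\wA=A\cup A^{-1}$. The free monoid $\wA^*$ has identity $1$ and carries the involution $w\mapsto w^{-1}$. \emph{Products and equalities of words are always taken in the monoid, with no cancellation.} Maps are written on the right.

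Let $G$ be generated by a finite set $B$, with evaluation map $\rho:\wB^*\to G$. A subset $S\subseteq G$ is \emph{rational}, written $S\in\Rat(G)$, if $S=R\rho$ for a rational language $R$. It is \emph{context-free} if $S\rho^{-1}$ is a context-free language. Neither notion depends on $B$. In effectiveness statements $G$ and $B$ are fixed, rational subsets are given by automata and context-free subsets by grammars.

We write $\pi:\wA^*\to F_A$ for evaluation in the free group. A word is \emph{reduced} if it has no factor $aa^{-1}$ with $a\in\wA$. For $S\subseteq F_A$, let $\oo S$ be the set of reduced words in $S\pi^{-1}$. We label three evident properties of words for later reference.
\begin{itemize}
\item[(W1)] Each group element has exactly one reduced representative, and all its other representatives are longer. Factors and inverses of reduced words are reduced.
\item[(W2)] If $v$ and $w$ are reduced but $vw$ is not, then $w$ has a first letter $a$ and $v$ has last letter $a^{-1}$. A word with first letter $a$ and last letter $a^{-1}$ has the form $aw'a^{-1}$.
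\item[(W3)] If $vw=vw'$, then $w=w'$. Of any two prefixes of a word, one is a prefix of the other.
\end{itemize}

\begin{theorem}[Benois \cite{Ben}]
If $K\in\Rat(F_A)$, then $\oo K$ is an effectively computable rational language.
\end{theorem}

Given a finite family $\mathcal R$ of rational languages over $\wA$, its \emph{syntactic congruence} is defined by
$$v\approx w\quad\text{if}\quad (pvq\in R\iff pwq\in R)\ \text{ for all } p,q\in\wA^*,\ R\in\mathcal R.$$
It has finitely many classes, which are computable rational languages, and each member of $\mathcal R$ is a union of classes. If $\mathcal R$ is closed under $R\mapsto R^{-1}$, then $v\approx w$ implies $v^{-1}\approx w^{-1}$.

The next two observations are versions of \cite[Lemma 4.6]{Her} and \cite[Lemmas 2.8 and 3.1]{CS}; we include their proofs. Let $D=1\pi^{-1}$, which is generated by the grammar $V\to 1\mid aVa^{-1}V$ $(a\in\wA)$. For languages $\Lambda$ and $E$, put
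$$\Lambda[E]=\{e_0a_1e_1\cdots a_me_m\mid a_i\in\wA,\ a_1\cdots a_m\in\Lambda,\ e_i\in E\}.$$
By closure under substitution and product, $\Lambda[E]$ is effectively rational (or context-free) when $\Lambda$ and $E$ both are.

\begin{lemma}\label{sandwich}
Let $S\subseteq F_A$. If $\oo S\subseteq\Lambda\subseteq S\pi^{-1}$ for a context-free language $\Lambda$, then $S$ is effectively context-free.
\end{lemma}

\begin{proof}
Every word is obtained from its reduced form by inserting words of $D$. Hence $S\pi^{-1}=\Lambda[D]$.
\end{proof}

\begin{lemma}\label{linear}
Let $X,R\subseteq\wA^*$ be rational and let $\varphi$ be an endomorphism of $\wA^*$. Then $\{x^{-1}r(x\varphi)\mid x\in X,\ r\in R\}$ is effectively context-free.
\end{lemma}

\begin{proof}
Take the states of an automaton for $X$ as variables, and its final states as start symbols. Use a rule $q\to a^{-1}p\,(a\varphi)$ for each edge $p\xrightarrow{a}q$, and a rule sending the initial state to the start symbol of a grammar for $R$.
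\end{proof}

\subsection{Virtually free groups}\label{twisted}

Let $G$ be a finitely generated group that is \emph{virtually free}, that is, has a free subgroup of finite index. By the theorem of Karrass, Pietrowski and Solitar \cite{KPS}, $G$ is the fundamental group of a finite graph of finite groups. Equivalently, it acts on an oriented tree, preserving the orientation, with finite vertex stabilizers and finitely many orbits of edges. The following consequence is known \cite{DW,DE} (see also \cite{DG}). We recall the argument, since we need the basis itself to be preserved.

\begin{proposition}\label{embed}
The group $G$ embeds in a semidirect product $F_A\rtimes H$, where $H$ is a finite group acting by permutations of the finite set $A$.
\end{proposition}

\begin{proof}
Let $N$ be a free normal subgroup of finite index and let $H=G/N$. Then $H$ permutes the finite set $A$ of $N$-orbits of edges of the tree. Label each edge by its orbit, and by the inverse letter when it is crossed backwards. Fix a vertex $o$ and let $\lambda_g\in F_A$ be the label of any path from $o$ to $go$. We have $\lambda_{gg'}=\lambda_g\cdot{}^{gN}\lambda_{g'}$, so $g\mapsto(\lambda_g,gN)$ is a homomorphism. Being torsion-free, $N$ acts freely on vertices. Thus distinct edges read from the same vertex have distinct labels, and paths without backtracking spell reduced words. If $1\neq g\in N$, then $go\neq o$ and so $\lambda_g\neq1$. Hence the homomorphism is injective.
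\end{proof}

From now on we view $G$ as a subgroup of $F_A\rtimes H$. As in \cite{DE}, we use the monoid $M=\wA^*\rtimes H$. Its elements, which we call \emph{twisted words}, are written uniquely as $vh$ with $v\in\wA^*$ and $h\in H$. The product and the involution are
$$(vh)(v'h')=(v\,{}^hv')(hh'),\qquad (vh)^{-1}=h^{-1}v^{-1},$$
where $H$ acts on words letter by letter. The map $\pi$ extends to a homomorphism $M\to F_A\rtimes H$ respecting inverses. Put $|vh|=|v|$ and call $vh$ \emph{reduced} if $v$ is. A twisted word $w$ of positive length lies in $aM$ for a unique $a\in\wA$, its \emph{first letter}, and in $Mb$ for a unique $b\in\wA$, its \emph{last letter}.

\begin{lemma}\label{same}
Properties (W1)--(W3) hold for twisted words.
\end{lemma}

\begin{proof}
The action of $H$ preserves length and reducedness, which gives (W1). For the first part of (W2), write $v=hv_0$ and $w=w_0h'$, and consider the ordinary word $v_0w_0$. For the second part, the first and last letters of a twisted word of length one lie in the same $H$-orbit, so they are not mutually inverse, because $H$ preserves $A$. The twisted word in question therefore has length at least two, and both letters can be split off. Left cancellation follows from the product formula. Finally, $vh$ is a prefix of $v'h'$ in $M$ exactly when $v$ is a prefix of $v'$, which completes (W3).
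\end{proof}

A subset $S$ of $M$ or of $F_A\rtimes H$ has \emph{components} $S_h$, contained in $\wA^*$ or $F_A$ respectively, defined by $S=\bigcup_{h\in H}S_hh$. For $S\subseteq G$, we let $\oo S=\bigcup_h\oo{S_h}\,h$ be the set of its reduced representatives.

To pass between $\wB^*$ and $M$, choose a homomorphism $\theta:\wB^*\to M$ with $\theta\pi=\rho$. Consider the finite transducer with state set $H$ and initial state $1$ which, reading $b$ in state $h$, outputs $v$ and moves to $h'$, where $h(b\theta)=vh'$. With $h$ as its final state, it computes the partial map $\theta_h$ given by $w\theta_h=v$ when $w\theta=vh$. Therefore, for $R\subseteq\wB^*$ and $S\subseteq G$,
\begin{equation}\label{transfer}
(R\rho)_h=(R\theta_h)\pi,\qquad S\rho^{-1}=\bigcup_{h\in H}(S_h\pi^{-1})\theta_h^{-1}.
\end{equation}
Images and preimages under finite transducers effectively preserve both rational and context-free languages \cite[Chapter III]{Ber}. So a rational subset of $G$ has rational components, and a subset of $G$ with context-free components is context-free.

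\section{Conjugates of a rational subset}

We first describe the solutions of $u^{-1}ku=g$ in reduced words and deduce the theorem for free groups. We then run the same argument with twisted words, and finish with the consequences for geodesics.

\subsection{Free groups}

\begin{lemma}\label{key}
Let $k,u,g$ be reduced words with $(u^{-1}ku)\pi=g\pi$. Then there are words $x,y,z,c,d$ and a sign $\eps=\pm1$ such that
$$k=yc^{\eps}y^{-1},\qquad u=yzx,\qquad g=x^{-1}d^{\eps}x,\qquad cz=zd.$$
If $|c|>0$, then moreover $c=st$, $d=ts$ and $z=(st)^ns$ for some words $s,t$ and some $n\geq0$.
\end{lemma}

\begin{proof}
Write $k=ycy^{-1}$, $u=yzx$ and $g=x^{-1}dx$ with $|z|$ as small as possible; such factorizations exist, since we may take $x=y=1$. The words $c,z,d$ are reduced, and $(c^{\eps}z)\pi=(zd^{\eps})\pi$ for both signs $\eps$.

One of $cz$, $c^{-1}z$ is reduced. Otherwise (W2) gives $z=az'$ and $c=ac'a^{-1}$ for a letter $a$, and we could shorten $z$ by moving $a$ into $y$. Likewise one of $zd$, $zd^{-1}$ is reduced, since otherwise $z=z'a$ and $d=a^{-1}d'a$, and we could move $a$ into $x$. If $|c|\geq|d|$, choose $\eps$ so that $c^{\eps}z$ is reduced; if not, choose it so that $zd^{\eps}$ is reduced. Then one of the words $c^{\eps}z$, $zd^{\eps}$ is reduced and the other is no longer, so they are equal by (W1). Renaming $c^{\eps},d^{\eps}$ as $c,d$ proves the first assertion.

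The second is the classical argument of \cite{LySc}, and uses only (W3). Write $z=c^ns$ with $n$ maximal. Cancelling $c^n$ gives $cs=sd$. As $c$ is not a prefix of $s$, we have $c=st$ for some $t$. Cancelling $s$ gives $d=ts$.
\end{proof}

\begin{theorem}\label{free}
If $K$ and $L$ are rational subsets of $F_A$, then the subset $\alpha(K,L)$ is effectively context-free.
\end{theorem}

\begin{proof}
By Benois's theorem, $\oo K$ and $\oo L$ are rational. We may remove $1$ from $K$, since its only conjugate is $1$ and $\{1\}$ is context-free. Let $\Lambda$ be the set of all words $x^{-1}(ts)^{\eps}x$, with $\eps=\pm1$, such that
\begin{equation}\label{admissible}
y(st)^{\eps}y^{-1}\in\oo K\quad\text{and}\quad y(st)^nsx\in\oo L\qquad\text{for some word $y$ and some $n\geq0$.}
\end{equation}
Conjugating the first word in (\ref{admissible}) by the second gives $x^{-1}(ts)^{\eps}x$ in the group, so $\Lambda\pi\subseteq\alpha(K,L)$. By Lemma \ref{key}, in which $|c|>0$ because $1\notin K$, we have $\oo{\alpha(K,L)}\subseteq\Lambda$.

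Let $\approx$ be the syntactic congruence of $\oo K$, $\oo L$ and their inverses. For fixed $\eps$, condition (\ref{admissible}) depends only on the $\approx$-classes $X,S,T$ of $x,s,t$. Hence $\Lambda$ is the union of some of the finitely many languages
$$\{x^{-1}rx\mid x\in X,\ r\in(TS)^{\eps}\}.$$
It is context-free by Lemma \ref{linear}, and so is $\alpha(K,L)$ by Lemma \ref{sandwich}.

To compute which $(X,S,T,\eps)$ occur, test (\ref{admissible}) with $x,y,s,t$ ranging over representatives of the classes and with $n$ less than the number of classes. Higher powers of $st$ lie in no new class.
\end{proof}

\subsection{Virtually free groups}

We return to the notation of Subsection \ref{twisted}. The proof of Lemma \ref{key} used only (W1)--(W3), so by Lemma \ref{same} it holds for twisted words. The one new feature is that $|c|=0$ now means $c\in H$, so this case can no longer be discarded.

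\begin{theorem}\label{vfree}
If $K$ and $L$ are rational subsets of a finitely generated virtually free group $G$, then the subset $\alpha(K,L)$ is effectively context-free.
\end{theorem}

\begin{proof}
Define $\Lambda\subseteq M$ by (\ref{admissible}) as before, now with $x,y,s,t\in M$. For $c,d\in H$, put $Z_{c,d}=\{z\in M\mid cz=zd\}$. Let $\Lambda'$ be the set of all $x^{-1}d^{\eps}x$, with $x\in M$, $d\in H$ and $\eps=\pm1$, such that
\begin{equation}\label{torsion}
yc^{\eps}y^{-1}\in\oo K\quad\text{and}\quad yzx\in\oo L\qquad\text{for some $y\in M$, $c\in H$, $z\in Z_{c,d}$.}
\end{equation}
Lemma \ref{key} and evaluation in $F_A\rtimes H$ give, respectively, the inclusions
\begin{equation}\label{between}
\oo{\alpha(K,L)}\subseteq\Lambda\cup\Lambda'\subseteq\alpha(K,L)\pi^{-1}.
\end{equation}

The components of $\oo K$ and $\oo L$ are rational, by (\ref{transfer}) and Benois's theorem. So are those of each $Z_{c,d}$, because $vh\in Z_{c,d}$ exactly when $ch=hd$ and $c$ fixes every letter of $v$. Close the family of all these components under inversion and the action of $H$, and let $\approx$ be its syntactic congruence. Extend it to $M$ by letting $vh\approx v'h'$ when $v\approx v'$ and $h=h'$. The result is a congruence of finite index that respects the involution, and $\oo K$, $\oo L$ and each $Z_{c,d}$ are unions of classes.

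Thus (\ref{admissible}) and (\ref{torsion}) depend only on the classes of $x,y,z,s,t$, and can be tested on representatives as before. Call a set $Rh$, with $R\subseteq\wA^*$ rational and $h\in H$, a \emph{block}. Classes and singletons are blocks, as are products and inverses of blocks. Hence $\Lambda\cup\Lambda'$ is a computable finite union of sets $\{x^{-1}rx\mid x\in X,\ r\in R\}$, where $X$ is a class and $R$ is a block, namely $(TS)^{\eps}$ or $\{d^{\eps}\}$. Writing $X=h_0X_0$ and $h_0^{-1}Rh_0=R_0h$, with $X_0,R_0\subseteq\wA^*$ rational, such a set becomes
$$\{v^{-1}r\,{}^hv\mid v\in X_0,\ r\in R_0\}\,h.$$
By Lemma \ref{linear}, the components of $\Lambda\cup\Lambda'$ are context-free. By (\ref{between}) and Lemma \ref{sandwich}, so are those of $\alpha(K,L)$. The theorem now follows from (\ref{transfer}).
\end{proof}

Since $G$ is hyperbolic, the language $\Geo_B(G)$ of all geodesic words is rational for every finite generating set $B$ \cite[Theorem 3.4.5]{Eps}.

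\begin{corollary}\label{geo}
For $G,K,L$ as above, $\Geo_B(\alpha(K,L))$ is effectively context-free for every finite generating set $B$. Moreover, $G$ has decidable doubly generalized conjugacy problem with rational constraints.
\end{corollary}

\begin{proof}
For a rational language $R\subseteq\wB^*$, Theorem \ref{vfree} provides a context-free grammar for $R\cap\alpha(K,L)\rho^{-1}$. Taking $R=\Geo_B(G)$ gives the first claim. For arbitrary $R$, testing the grammar for emptiness decides whether $R\rho$ meets $\alpha(K,L)$.
\end{proof}

\begin{proposition}\label{geobenois}
Let $B$ be any finite generating set of a virtually free group $G$. A subset $K\subseteq G$ is rational exactly when $\Geo_B(K)$ is a rational language, and both directions are effective.
\end{proposition}

\begin{proof}
One direction is clear from $K=\Geo_B(K)\rho$. For the other, let $C$ bound $|b\theta|$ for $b\in\wB$. Only finitely many elements of $G$ are represented by twisted words of length at most $2C$. Let $\ell$ bound their lengths with respect to $B$, and put $E=\{e\in D\mid |e|\leq(\ell+2)C\}$.

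Let $w=b_1\cdots b_m$ be geodesic. Suppose that on reading $b_i$ the transducer outputs $v_i$ and enters the state $h_i$, with $h_0=1$, and put $v=v_1\cdots v_m$. Any factor $e$ of $v$ has the form $pv_{i+1}\cdots v_jq$ with $i\leq j$ and $|p|,|q|\leq C$. If $e\in D$, then the geodesic word $b_{i+1}\cdots b_j$ represents the same element as $h_i^{-1}p^{-1}q^{-1}h_j$. So $j-i\leq\ell$, and $e\in E$. Thus $v$ is obtained from its reduced form by inserting words of $E$, and
$$\Geo_B(K)=\Geo_B(G)\cap\bigcup_{h\in H}\bigl(\oo{K_h}[E]\bigr)\theta_h^{-1}.$$
If $K$ is rational, then the right-hand side is effectively rational, by (\ref{transfer}), Benois's theorem and the finiteness of $E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} L. Bartholdi and P. V. Silva. Rational subsets of groups. In \emph{Handbook of Automata Theory}. EMS Press, 2021.

\bibitem{Ben} M. Benois. Parties rationnelles du groupe libre. \emph{C. R. Acad. Sci. Paris}, 269:1188--1190, 1969.

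\bibitem{Ber} J. Berstel. \emph{Transductions and Context-free Languages}. Teubner, 1979.

\bibitem{CM} A. Carvalho and A.-C. C. Monteiro. Conjugacy languages and conjugacy growth relative to subsets of groups. arXiv:2510.20923, 2025.

\bibitem{CS} A. Carvalho and P. V. Silva. Geodesic languages for rational subsets and conjugates in virtually free groups. arXiv:2410.20412, 2024.

\bibitem{DG} F. Dahmani and V. Guirardel. Foliations for solving equations in groups: free, virtually free, and hyperbolic groups. \emph{J. Topol.}, 3:343--404, 2010.

\bibitem{DE} V. Diekert and M. Elder. Solutions to twisted word equations and equations in virtually free groups. \emph{Internat. J. Algebra Comput.}, 30:731--819, 2020.

\bibitem{DGH} V. Diekert, C. Guti\'errez and C. Hagenah. The existential theory of equations with rational constraints in free groups is PSPACE-complete. \emph{Inform. and Comput.}, 202:105--140, 2005.

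\bibitem{DW} V. Diekert and A. Wei\ss. Context-free groups and Bass--Serre theory. In \emph{Algorithmic and Geometric Topics Around Free Groups and Automorphisms}, pages 43--110. Birkh\"auser, 2017.

\bibitem{Eps} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson and W. P. Thurston. \emph{Word Processing in Groups}. Jones and Bartlett, 1992.

\bibitem{Her} T. Herbst. On a subclass of context-free groups. \emph{RAIRO Inform. Th\'eor. Appl.}, 25:255--272, 1991.

\bibitem{HRR} D. F. Holt, S. Rees and C. E. R\"over. Groups with context-free conjugacy problems. \emph{Internat. J. Algebra Comput.}, 21:193--216, 2011.

\bibitem{KPS} A. Karrass, A. Pietrowski and D. Solitar. Finite and infinite cyclic extensions of free groups. \emph{J. Austral. Math. Soc.}, 16:458--466, 1973.

\bibitem{LS} M. Ladra and P. V. Silva. The generalized conjugacy problem for virtually free groups. \emph{Forum Math.}, 23:447--482, 2011.

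\bibitem{Lev} A. Levine. Subsets of groups with context-free preimages. arXiv:2312.04191, 2023.

\bibitem{LySc} R. C. Lyndon and M.-P. Sch\"utzenberger. The equation $a^M=b^Nc^P$ in a free group. \emph{Michigan Math. J.}, 9:289--298, 1962.

\end{thebibliography}

\end{document}
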